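\documentclass[conference]{IEEEtran}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb}
\allowdisplaybreaks[3]

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Non-Linear Kernels Polarize $q$-ary Channels Unboundedly Faster than Linear Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mori and Tanaka studied $q$-ary channel polarization by arbitrary kernels and suggested that non-linear kernels may outperform linear ones.
We show that, in terms of the scaling exponent, the advantage is unbounded at every kernel size.
Over $\F_{2^m}$, every linear kernel of fixed size $\ell$ has worst-case scaling exponent $\Omega(m^{4/(\ell(\ell-1))})$, and the $2\times2$ kernel with a primitive element has scaling exponent $\Theta(m^2)$.
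If multiplication by the primitive element is replaced by inversion, the scaling exponent is bounded by an absolute constant.
We also give an explicit non-linear Reed-Solomon kernel whose scaling exponent tends to the optimal value $2$ as $\ell$ grows, uniformly over all fields with $q\ge\ell-1$ and all channels.
The original Reed-Solomon kernel attains the same bound on scale-invariant channels, and on all channels when $q-1$ is prime.
\end{abstract}

\section{Introduction}
Ar{\i}kan's polar codes achieve the symmetric capacity by recursive use of a $2\times2$ binary kernel~\cite{A}.
Their error probability was determined in~\cite{AT}, and for larger binary kernels in~\cite{KSU}.
In~\cite{STA}, non-binary alphabets are treated, and a random multiplier is used when the field is not prime.
Mori and Tanaka allowed arbitrary kernels~\cite{MT}.
They showed that a fixed primitive element can replace the random multiplier, introduced the Reed-Solomon kernel, and raised the possibility that non-linear kernels are better than linear ones.
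The polarizing linear kernels are classified in~\cite{MT2}.
In~\cite{P}, binary non-linear kernels of sizes 14 to 16 are found whose error exponents slightly exceed those of all linear kernels.

The block length needed at a gap $\epsilon$ to capacity behaves like $\epsilon^{-\mu}$, where $\mu$ is called the scaling exponent.
For Ar{\i}kan's binary kernel, $\mu$ is finite~\cite{HAU,GX} and at most $4.714$~\cite{MHU}.
Finiteness over prime fields is shown in~\cite{GV,GB,BGNRS}, with bounds that deteriorate as $q$ grows.
The optimal value $2$ is approached on erasure channels by Reed-Solomon kernels~\cite{PU} and by random binary kernels~\cite{FHMV}.
In~\cite{GRY,WD}, it is approached on general channels by many non-explicit kernels, each fitted to the channel it acts on.

In this paper, we compare linear and non-linear kernels of the same size on the same alphabet, and prove the following.
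\begin{enumerate}
\item Over fields of fixed characteristic, the scaling exponent of every linear kernel of fixed size tends to infinity with $q$ (Theorem~\ref{thm:lin}).
\item For the $2\times2$ kernel of~\cite{MT} over $\F_{2^m}$, the true order is $m^2$. For the kernel $(u_0+u_1^{-1},u_1)$, the scaling exponent is bounded independently of $m$ (Theorem~\ref{thm:two}).
\item An explicit non-linear kernel of size $\ell$ has scaling exponent $2+O(\ln\ln\ell/\ln\ell)$ on every channel over every field with $q\ge\ell-1$ (Theorem~\ref{thm:rs}). The same argument extends the result of~\cite{PU} beyond erasure channels (Theorem~\ref{thm:plain}).
\end{enumerate}
As in~\cite{MT}, polarization means convergence to noiseless and useless channels, and each subchannel is either used in full or frozen.
The lower bound does not apply to multilevel schemes, which use subchannels partially.

\section{Preliminaries}
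The input alphabet is $\F_q$, where $q=p^m$ and $p$ is prime.
Channel inputs are uniform, and output alphabets are at most countable.
Let $I(W)\in[0,1]$ be the symmetric capacity in base $q$, and let $P_e(W)$ be the maximum-likelihood error probability.
The posterior of the input given the output $y$ is denoted by $\nu_y$.
Two channels are identified if their posteriors have the same law.
The letters $c$ and $C$ denote positive absolute constants, which may change from line to line.

\begin{definition}
A kernel of size $\ell$ is a bijection $g:\F_q^\ell\to\F_q^\ell$.
It is linear if $g(u)=uG$ for a matrix $G$ over $\F_q$.
Let $U_0^{\ell-1}$ be uniform, and send $X_0^{\ell-1}=g(U_0^{\ell-1})$ over $\ell$ copies of $W$.
The subchannel $W^{(i)}$ has input $U_i$ and output $(Y_0^{\ell-1},U_0^{i-1})$.
\end{definition}

Let $B_1,B_2,\dotsc$ be independent and uniform on $\{0,\dotsc,\ell-1\}$.
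We write $W_n:=W^{(B_1)\dotsm(B_n)}$, $I_n:=I(W_n)$ and $N:=\ell^n$.
By the chain rule, $I_n$ is a martingale.
A polar code of length $N$ uses a set $\mathcal{A}$ of the $N$ subchannels and has rate $|\mathcal{A}|/N$.
For suitable frozen symbols, its error probability under successive cancellation decoding is at most the sum of $P_e$ over $\mathcal{A}$~\cite{A}.
We call this sum the error bound of the code.

\begin{definition}
The scaling exponent $\mu(g,W)$ is defined by
\begin{equation*}
\frac1{\mu(g,W)}:=\liminf_{n\to\infty}\,-\frac1n\log_\ell\E[I_n(1-I_n)],
\end{equation*}
and $\mu(g):=\sup_W\mu(g,W)$.
\end{definition}

The main bounds below are also stated directly for codes.
The next lemma is the usual converse.

\begin{lemma}\label{lem:conv}
Every kernel satisfies $\mu(g)\ge2$.
\end{lemma}
\begin{IEEEproof}
Let $W$ erase its input with probability $1/2$, and let $J$ count the erasures in $N$ uses.
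Let $H_s$ be one minus the capacity of subchannel $s$, and let $\mathcal{A}=\{s\mid H_s\le1/2\}$.
By the chain rule, with entropy in base $q$,
\begin{equation*}
\sum_{s\in\mathcal{A}}H_s\ge H(X_0^{N-1}\mid Y_0^{N-1},U_{\mathcal{A}^c})\ge\E(J-|\mathcal{A}^c|)_+ .
\end{equation*}
Since $|\mathcal{A}^c|\le N/2+\sum_{s\notin\mathcal{A}}(1-H_s)$, we obtain
$\sum_s\min\{H_s,1-H_s\}\ge\E(J-N/2)_+\ge c\sqrt N$.
\end{IEEEproof}

\begin{lemma}\label{lem:phi}
Let $\phi(x):=\sqrt{x(1-x)}$ and $0<\eta\le1/2$.
Assume that $I(W^{(0)})\le I(W)-\eta\,\phi(I(W))^2$ for every $W$.
Then $\E[\phi(I_n)]\le(1-\eta^2/(15\ell))^n$, and hence $\mu(g)\le15\ell\ln\ell/\eta^2$.
\end{lemma}
\begin{IEEEproof}
Let $x=I(W)\in(0,1)$ and $\delta=\eta\phi(x)^2$.
On $[x-\delta,x]$ we have $\phi^2\le\frac32\phi(x)^2$ and $-\phi''=1/(4\phi^3)$.
Hence, at every point not exceeding $x-\delta$, the concave function $\phi$ lies at least $\eta^2\phi(x)/15$ below its tangent at $x$.
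The tangent has mean $\phi(x)$ over the $\ell$ values $I(W^{(i)})$.
Thus each step contracts $\E[\phi(I_n)]$ by the stated factor.
\end{IEEEproof}

\section{Speed of polarization induced by linear kernel}
In this section, subspace means $\F_p$-subspace of $\F_q$.
The product of subspaces is the span of the products of their elements.
For a subspace $V$, let $W_V$ be the channel which outputs the coset $x+V$.
Its capacity is $1-\dim V/m$.

Let $G$ be a linear kernel, and let $A=G^{-1}$, so that $u=xA$.
Given the channel outputs, $U_0^{\ell-1}$ is uniform on a coset of $V^\ell A$.
Therefore $(W_V)^{(i)}=W_{V^{(i)}}$, where
\begin{equation*}
V^{(i)}:=\{(xA)_i\mid x\in V^\ell,\ (xA)_k=0\text{ for all }k<i\}.
\end{equation*}

\begin{definition}
Let $P_k$ be the subspace spanned by the $k\times k$ minors of the first $k$ columns of $A$, and let $P_0:=\F_p$.
\end{definition}
Every $P_k$ is non-zero, and $P_\ell=\F_p\det A$.

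\begin{lemma}\label{lem:minor}
For all subspaces $V,S$ and $0\le i<\ell$,
\begin{enumerate}
\item $P_iS\subseteq V$ implies $P_{i+1}S\subseteq V^{(i)}$;
\item $P_iV^{(i)}\subseteq P_{i+1}V$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Let $A'$ consist of the columns $0,\dotsc,i$ of $A$.

1) Fix $s\in S$ and a set $\mathcal{T}$ of $i+1$ rows, and let $A'_{\mathcal{T}}$ be the corresponding square submatrix.
For $j\in\mathcal{T}$, let $x_j$ be $s$ times the cofactor of the entry $(j,i)$ of $A'_{\mathcal{T}}$.
Set $x_j=0$ otherwise.
Then $x\in V^\ell$, and Laplace expansion gives $xA'=(0,\dotsc,0,s\det A'_{\mathcal{T}})$.

2) Let $x\in V^\ell$ satisfy $xA'=(0,\dotsc,0,u)$.
Take any $i$ rows of $A'$ and append the row $xA'$.
The determinant is $u$ times a generator of $P_i$, and every generator arises in this way.
By linearity in the last row, the determinant lies in $P_{i+1}V$.
\end{IEEEproof}

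Thus one step trades a factor $P_i$ for a factor $P_{i+1}$, in both a lower and an upper bound on $V$.
The exponents of the factors perform a random walk, and the channel cannot polarize while this walk stays in a bounded region.

\begin{theorem}\label{thm:lin}
Let $G$ be any linear kernel of size $\ell\ge2$, and let $\kappa=\ell(\ell-1)/2$.
Let $M>\ell$ be an integer such that $((M-\ell)(\ell-1)+1)^\kappa<m$, and let
\begin{equation*}
\lambda:=\frac{\sin(\pi\ell/M)}{\ell\sin(\pi/M)}.
\end{equation*}
There is $b=b(\ell,M)>0$ such that, for $W=W_{\F_p}$ and all $n$,
\begin{equation*}
P\left(\tfrac1m\le I_n\le1-\tfrac1m\right)\ge b\lambda^n.
\end{equation*}
Hence $\mu(G,W)\ge\ln\ell/\ln(1/\lambda)$, and every polar code with error bound below $1/2$ has rate at most $I(W)-b\lambda^n/m$.
\end{theorem}
\begin{IEEEproof}
Let $D=M-\ell$ and $\Pi=\prod_{k=1}^{\ell-1}P_k^D$.
We first show that $\dim\Pi<m$.
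After a permutation of rows, $A$ is a unit lower triangular matrix times an upper triangular matrix.
The second factor only multiplies each $P_k$ by a scalar.
The first has $\kappa$ free entries, and each minor has degree at most one in each of them.
So, up to a scalar, $\Pi$ is spanned by values of integer polynomials in $\kappa$ variables, of degree at most $D(\ell-1)$ in each variable.
This gives $\dim\Pi\le(D(\ell-1)+1)^\kappa<m$.

Define
\begin{equation*}
\mathcal{Z}:=\{z\in\mathbb{Z}^\ell\mid z_0<z_1<\dotsb<z_{\ell-1}<z_0+M\}.
\end{equation*}
For $z\in\mathcal{Z}$, the numbers $a_k=z_k-z_{k-1}-1$ lie in $[0,D]$.
Put
\begin{equation*}
Q(z):=\prod_{k=1}^{\ell-1}P_k^{a_k},\qquad Q^*(z):=\prod_{k=1}^{\ell-1}P_k^{D-a_k}.
\end{equation*}
Say that $V$ fits $z$ if there is $t\in\F_q^*$ with
\begin{equation*}
tQ(z)\subseteq V,\qquad Q^*(z)V\subseteq t\Pi.
\end{equation*}
In this case $1\le\dim V\le\dim\Pi\le m-1$.
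The subspace $\F_p$ fits $z^{0}=(0,1,\dotsc,\ell-1)$.

Let $e_i$ be the $i$-th unit vector.
Suppose that $V$ fits $z$ and that $z-e_i\in\mathcal{Z}$.
The move to $z-e_i$ decreases $a_i$ by one if $i\ge1$, and increases $a_{i+1}$ by one if $i<\ell-1$.
Thus $Q$ loses a factor $P_i$ and gains a factor $P_{i+1}$, and $Q^*$ does the opposite.
Here $P_0$ is trivial and $P_\ell$ acts as the scalar $\det A$.
The two parts of Lemma~\ref{lem:minor} now show that $V^{(i)}$ fits $z-e_i$, with the same $t$ if $i<\ell-1$ and with $t\det A$ if $i=\ell-1$.
Consequently, $I_n\in[1/m,1-1/m]$ whenever the walk $z^{n}=z^{0}-e_{B_1}-\dotsb-e_{B_n}$ has stayed in $\mathcal{Z}$ up to time $n$.

We estimate this event by the classical eigenfunction for walks in an alcove~\cite{Gr},
\begin{equation*}
F(z):=\prod_{j<k}\sin\frac{\pi(z_k-z_j)}M.
\end{equation*}
It takes values in $(0,1]$ on $\mathcal{Z}$, and it vanishes at every point outside $\mathcal{Z}$ reached in one step from $\mathcal{Z}$.
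By Vandermonde's formula, $F(z)$ is a constant multiple of $\det(\zeta_k^{z_j})_{j,k}$, where $\zeta_k=\exp(\pi\sqrt{-1}\,(2k-\ell+1)/M)$.
Expanding the determinant gives
\begin{equation*}
\sum_iF(z-e_i)=F(z)\sum_k\zeta_k^{-1}=\ell\lambda F(z).
\end{equation*}
So the expectation of $F(z^n)$ over the paths staying in $\mathcal{Z}$ is $\lambda^nF(z^0)$.
This proves the first claim with $b=F(z^0)$.

Finally, $P_e(W_V)\ge1/2$ if $V\ne0$.
A code with error bound below $1/2$ therefore has rate at most $P(I_n=1)$, which is at most $\E[I_n]-b\lambda^n/m$.
\end{IEEEproof}

\begin{corollary}\label{cor:lin}
Every linear kernel of size $2$ over $\F_{p^m}$, $m\ge3$, satisfies
\begin{equation*}
\mu(G)\ge\frac{\ln2}{-\ln\cos(\pi/m)}=\left(\frac{2\ln2}{\pi^2}+o(1)\right)m^2.
\end{equation*}
If $m\ge(2\ell^2)^\kappa$, every linear kernel of size $\ell$ satisfies
\begin{equation*}
\mu(G)\ge\frac{m^{4/(\ell(\ell-1))}}{5\ell^4}.
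\end{equation*}
\end{corollary}
\begin{IEEEproof}
For the first claim, take $M=m$.
For the second, take $M=\lfloor m^{1/\kappa}/\ell\rfloor$, so that $M\ge2\ell$ and $M\ge\frac45m^{1/\kappa}/\ell$.
With $x=\pi\ell/M\le\pi/2$, one has $\ln(1/\lambda)\le\ln(x/\sin x)\le x^2/5$.
\end{IEEEproof}

For example, every linear $2\times2$ kernel over $\F_{256}$ has $\mu(G)>8.7$.

\section{Speed of polarization induced by non-linear kernel of size two}
For a permutation $\sigma$ of $\F_q$, let
\begin{equation*}
g_\sigma(u_0,u_1):=(u_0+\sigma(u_1),u_1).
\end{equation*}
Kernels of this form appear in~\cite{S}, and $\sigma(x)=\gamma x$ gives the $2\times2$ kernel of~\cite{MT}.
In this section, entropies are in nats and $\Lambda:=\ln q$.
Let $X$ and $Y$ be the input and the output of $W$, and put
\begin{equation*}
h:=H(X\mid Y),\qquad\Delta:=\Lambda\left(I(W)-I(W^{(0)})\right).
\end{equation*}

For distributions $\nu,\nu'$ on $\F_q$, the Ruzsa distance is
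\begin{equation*}
d(\nu,\nu'):=H(Z-Z')-\tfrac12H(Z)-\tfrac12H(Z'),
\end{equation*}
where $Z\sim\nu$ and $Z'\sim\nu'$ are independent.
It is symmetric, satisfies the triangle inequality, and is at least $|H(Z)-H(Z')|/2$~\cite{T}.
Let $\upsilon_K$ be the uniform distribution on an additive subgroup $K$.
We use the following two inverse theorems.

\begin{proposition}\label{prop:pfr}
There are absolute constants $C_0$ and $\epsilon_0>0$ with the following property.
Assume either that $p=2$~\cite[Theorem~1.8]{GGMT}, or that $d(\nu,\nu')\le\epsilon_0$~\cite[Theorem~1.3]{GMT}.
Then some subgroup $K$ satisfies
\begin{equation*}
\max\{d(\nu,\upsilon_K),\,d(\nu',\upsilon_K)\}\le C_0\,d(\nu,\nu').
\end{equation*}
\end{proposition}

The case $p=2$ is the entropic polynomial Freiman-Ruzsa theorem.
It was applied to Reed-Muller codes in~\cite{ASSV}, and Ruzsa distances were applied to polar codes in~\cite{GV}.

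\begin{definition}
For a subgroup $K$ and uniform $X$, let
\begin{equation*}
E_\sigma(K):=H(\sigma(X)\bmod K\mid X\bmod K).
\end{equation*}
\end{definition}

\begin{lemma}\label{lem:K}
Assume that $p=2$ or $3\Delta\le\epsilon_0$.
Then some subgroup $K$ satisfies $\bigl|h-\ln|K|\bigr|\le C\Delta$ and $E_\sigma(K)\le C\Delta$.
\end{lemma}
\begin{IEEEproof}
Write $\sigma\nu$ for the image of $\nu$ under $\sigma$.
Since $U_0=X_0-\sigma(X_1)$, we have $\Delta=\E[d(\nu_Y,\sigma\nu_{Y'})]$, where $Y'$ is an independent copy of $Y$.
By averaging, there are outputs $y,y'$ with
\begin{equation*}
d(\nu_y,\sigma\nu_{y'})+\E[d(\nu_Y,\sigma\nu_{y'})]+\E[d(\nu_y,\sigma\nu_Y)]\le3\Delta.
\end{equation*}
Apply Proposition~\ref{prop:pfr} to $\nu_y$ and $\sigma\nu_{y'}$.
With $\epsilon=3(C_0+1)\Delta$, the triangle inequality gives
\begin{equation*}
\E[d(\nu_Y,\upsilon_K)]\le\epsilon,\qquad\E[d(\sigma\nu_Y,\upsilon_K)]\le\epsilon.
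\end{equation*}
In particular, $\bigl|h-\ln|K|\bigr|\le2\epsilon$.
For $Z\sim\nu$,
\begin{align*}
d(\nu,\upsilon_K)&=H(Z\bmod K)+\tfrac12(\ln|K|-H(Z))\\
&\ge\tfrac12H(Z\bmod K).
\end{align*}
Hence $X\bmod K$ and $\sigma(X)\bmod K$ each have entropy at most $2\epsilon$ given $Y$.
Their joint entropy is therefore at most
\begin{equation*}
I(X;Y)+4\epsilon=\Lambda-h+4\epsilon\le\Lambda-\ln|K|+6\epsilon.
\end{equation*}
Subtracting $H(X\bmod K)=\Lambda-\ln|K|$ gives $E_\sigma(K)\le6\epsilon$.
\end{IEEEproof}

\begin{lemma}\label{lem:inv}
Let $q=2^m$ with $m\ge8$, and let $\sigma(x)=x^{q-2}$, so that $\sigma(x)=x^{-1}$ for $x\ne0$.
If $|K|=2^k$, then
\begin{equation*}
E_\sigma(K)\ge\frac{\ln2}3\min\{k,m-k\}.
\end{equation*}
\end{lemma}
\begin{IEEEproof}
Let $X$ and $X'$ be drawn independently from the same uniformly chosen coset of $K$.
Let $\rho=P(\sigma(X)+\sigma(X')\in K)$.
By Jensen's inequality, $E_\sigma(K)\ge-\ln\rho$.

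For $a\ne0$, the equation $\sigma(x)+\sigma(x+a)=b$ has at most four solutions~\cite{N}.
Therefore $\rho\le2^{-k}+4\cdot2^{k-m}$.

Next let $j=m-k$, and let $K^\perp$ be the dual of $K$ under the trace form.
Fourier expansion gives
\begin{equation*}
\rho=2^{-j}\sum_{a,b\in K^\perp}\left(\E\bigl[(-1)^{\mathrm{Tr}(aX+b\sigma(X))}\bigr]\right)^2.
\end{equation*}
The term $a=b=0$ equals $1$.
By Weil's bound for Kloosterman sums~\cite[Theorem~5.45]{LN}, every other term is at most $(2\sqrt q+1)^2/q^2\le5/q$.
Therefore $\rho\le2^{-j}+5\cdot2^{j-m}$.

With $s=\min\{j,k\}$, the two bounds give $\rho\le2^{-s}+5\cdot2^{s-m}$.
For $s\ge4$, this is at most $6\cdot2^{-s}\le2^{-s/3}$.
For $s=1,2,3$, it is at most $2^{-s/3}$ because $m\ge8$.
The case $s=0$ is trivial.
\end{IEEEproof}

\begin{theorem}\label{thm:two}
The following statements hold with absolute constants.
\begin{enumerate}
\item For any prime power $q$, if $\sigma(x)=\gamma x$ with $\gamma\ne0$ and $\F_p(\gamma)=\F_q$, then $\mu(g_\sigma)\le C(\ln q)^2$.
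\item If $q=2^m$, $m\ge8$ and $\sigma(x)=x^{q-2}$, then $\mu(g_\sigma)\le C$.
Moreover, for every $W$ and all large $n$, there is a polar code with rate at least $I(W)-N^{-c}$ and error bound at most $1/N$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
1) Here $E_\sigma(K)=\ln(|K+\gamma K|/|K|)$, which is at least $\ln2$ unless $\gamma K=K$.
An invariant $K$ is a module over $\F_p[\gamma]=\F_q$, so it is $0$ or $\F_q$.
If $\Delta$ is below a small absolute constant, Lemma~\ref{lem:K} thus gives $\min\{h,\Lambda-h\}\le C\Delta$.
In all cases, $\Delta\ge c\min\{1,h,\Lambda-h\}$.
Lemma~\ref{lem:phi} applies with $\eta=c/\Lambda$.

2) Lemmas~\ref{lem:K} and~\ref{lem:inv} give $\min\{h,\Lambda-h\}\le C\Delta$ for every $W$.
Lemma~\ref{lem:phi} applies with an absolute $\eta$.
Hence $\E[\phi(I_t)]\le\theta^t$ for an absolute $\theta<1$, and $\mu(g_\sigma)\le C$.

For the claim on codes, put $r=\lfloor\epsilon n\rfloor$ and $t=n-2r$, with a small absolute $\epsilon>0$.
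By Markov's inequality and $\E[I_t]=I(W)$, we have $1-I_t\le2\theta^t$ with probability at least $I(W)-3\theta^{t/2}$.
On this event, $P_e(W_t)\le2m\theta^t$.

One step at most doubles $P_e$.
Also, $P_e(V^{(1)(1)})\le6P_e(V)^2$ for every channel $V$.
Indeed, given the earlier symbols, each of four channel inputs determines the last symbol, and a majority vote fails only after two errors.
Consider
\begin{equation*}
\omega_j:=6\cdot4^{r-j}P_e(W_{t+2j}),\qquad0\le j\le r.
\end{equation*}
It is non-increasing, and $\omega_{j+1}\le\omega_j^2$ whenever the next two branches are $(1,1)$.
On the above event, $\omega_0\le N^{-c}$ for small $\epsilon$ and large $n$.
A bounded number of pairs $(1,1)$ then gives $P_e(W_n)\le N^{-2}$.
These pairs fail to occur with probability at most $r^C(3/4)^r\le N^{-c}$.
We use the subchannels with $P_e\le N^{-2}$.
\end{IEEEproof}

By Corollary~\ref{cor:lin} and part 1), the $2\times2$ kernel with a primitive element of $\F_{2^m}$ has scaling exponent $\Theta(m^2)$.
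Part 1) also covers Ar{\i}kan's kernel over prime fields.
Appending $\ell-2$ identity coordinates to $g_\sigma$ leaves $W^{(0)}$ unchanged, so Lemma~\ref{lem:phi} yields the separation at every size.

\begin{corollary}
Fix $\ell\ge2$, and let $m\to\infty$.
Over $\F_{2^m}$, the least scaling exponent of a linear kernel of size $\ell$ tends to infinity.
The least scaling exponent of an arbitrary kernel of size $\ell$ remains bounded.
\end{corollary}

\section{Speed of polarization induced by Reed-Solomon kernel}
We now reach the optimal constant.
The proof separates nearly polarized channels from the others, as in~\cite{FHMV,GRY,WD}.
The randomness used there to choose kernels is here supplied by the kernel itself.

\begin{definition}
An invertible $L\times L$ matrix $A$ is an MDS matrix if, for every $r$, any $r$ rows of its first $r$ columns are independent.
Let $S_0^{L-1}=X_0^{L-1}A$, where $X_0^{L-1}$ is sent over $L$ copies of $W$.
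The channel with input $S_r$ and output $(Y_0^{L-1},S_0^{r-1})$ is denoted by $W_{[r]}$.
\end{definition}
For such a matrix, $\mathcal{C}_r:=\{x\mid(xA)_k=0\text{ for }k<r\}$ is an MDS code of redundancy $r$.
Its dual is an MDS code of redundancy $L-r$.

\begin{definition}
A channel is scrambled if it has the following form.
Its input is $aX'$, where $X'$ is the input of some channel and $a\in\F_q^*$ is independent of that channel's input and output.
The receiver gets that output, the multiplier $a$, and a flag.
The flag is raised with probability at most $1/q$, and then $a=1$.
Otherwise $a$ is uniform on $\F_q^*$.
\end{definition}

Let $\upsilon$ be uniform on $\F_q$, and put
\begin{equation*}
T(W):=\E\|\nu_Y-\upsilon\|_1,\quad\psi(W):=\min\{P_e(W),T(W)\}.
\end{equation*}
Bounding the convex function $x\ln(qx)$ by its chord on $[1/q,1]$ gives $I(W)\le T(W)$.
Fano's inequality gives $1-I(W)\le3\sqrt{P_e(W)}$.
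Hence
\begin{equation}\label{eq:psi}
I(W)(1-I(W))\le3\sqrt{\psi(W)}.
\end{equation}
By the triangle inequality,
\begin{equation}\label{eq:T}
T(W_{[r]})\le2\,\E\bigl\|P_{S_0^r\mid Y_0^{L-1}}-\upsilon^{\otimes(r+1)}\bigr\|_1.
\end{equation}

\begin{lemma}\label{lem:end}
Let $A$ be an MDS matrix, $k\ge1$, and $\psi(W)\le L^{-2}$.
Then $\psi(W_{[r]})\le2L\psi(W)$ for all $r$.
For all but $2k$ indices $r$, one has $\psi(W_{[r]})\le4L^{1-k}\psi(W)$.
\end{lemma}
\begin{IEEEproof}
Suppose that $\psi(W)=P_e(W)=e$.
Estimating every input separately gives $P_e(W_{[r]})\le Le$.
For $r\ge2k$, the code $\mathcal{C}_r$ corrects $k$ errors, so $P_e(W_{[r]})\le(Le)^{k+1}$.

Suppose that $\psi(W)=T(W)=t$.
Then~\eqref{eq:T} gives $T(W_{[r]})\le2Lt$.
Write each of the $L$ posteriors as $\upsilon+(\nu_{Y_j}-\upsilon)$, and expand their product.
If $r<L-k$, any $L-k$ uniform inputs make $S_0^r$ uniform.
So the terms with between $1$ and $k$ factors $\nu_{Y_j}-\upsilon$ contribute nothing to the law of $S_0^r$.
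Hence $T(W_{[r]})\le2\sum_{s>k}\binom Lst^s\le4(Lt)^{k+1}$.
\end{IEEEproof}

The next lemma is proved in the appendix.
\begin{lemma}\label{lem:mid}
Let $A$ be an MDS matrix with $C\le L\le q$, and let $W$ be scrambled.
Then $\psi(W_{[r]})\le\exp(-(\ln L)^2)$ for all but $C\sqrt L\ln L$ indices $r$.
\end{lemma}

\begin{proposition}\label{prop:step}
Under the assumptions of Lemma~\ref{lem:mid}, with $\beta=1/\ln L$,
\begin{equation*}
\frac1L\sum_{r}\psi(W_{[r]})^\beta\le\frac{C\ln L}{\sqrt L}\,\psi(W)^\beta.
\end{equation*}
\end{proposition}
\begin{IEEEproof}
If $\psi(W)>L^{-2}$, then $\psi(W)^\beta>\mathrm{e}^{-2}$.
By Lemma~\ref{lem:mid}, all but $C\sqrt L\ln L$ terms are at most $1/L$, and every term is at most $1$.
Otherwise apply Lemma~\ref{lem:end} with $k=\lceil\sqrt L\rceil$.
Every term is at most $2\mathrm{e}\,\psi(W)^\beta$, and all but $2k$ terms are at most $4\mathrm{e}^{1-k}\psi(W)^\beta$.
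\end{IEEEproof}

\begin{definition}
Let $L=\ell-1\le q$, and let $\alpha_1,\dotsc,\alpha_L\in\F_q$ be distinct.
Put $[x]=x$ for $x\ne0$, and $[0]=1$.
The non-linear Reed-Solomon kernel $g_{\ell,q}$ is the inverse of the bijection
\begin{equation*}
u_0=x_0,\qquad u_{r+1}=[x_0]\sum_{j=1}^L\alpha_j^{\,r}x_j,\quad0\le r<L.
\end{equation*}
\end{definition}

\begin{theorem}\label{thm:rs}
Let $\ell\ge C$ and $q\ge\ell-1$.
Then
\begin{equation*}
2\le\mu(g_{\ell,q})\le2+C\,\frac{\ln\ln\ell}{\ln\ell}.
\end{equation*}
For every channel $W$ and every $n\ge1$, there is a polar code of length $N=\ell^n$ with error bound at most $1/N$ and rate at least
\begin{equation*}
I(W)-\ell\left(\frac{C\ln\ell}{\sqrt\ell}\right)^n.
\end{equation*}
\end{theorem}
\begin{IEEEproof}
The Vandermonde matrix $(\alpha_j^r)$ is an MDS matrix.
We have $W^{(0)}=W$.
The symbol $X_0$ and its output are independent of the other inputs and outputs, and $X_0=U_0$ is known to all later subchannels.
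Hence $W^{(r+1)}$ is $W_{[r]}$ scrambled by $a=[X_0]$, with the flag raised when $X_0=0$.
In particular, $\psi(W^{(r+1)})=\psi(W_{[r]})$.

Thus all subchannels of a scrambled channel are scrambled, and an arbitrary channel has at most one subchannel which is not.
By Proposition~\ref{prop:step}, each step from a scrambled channel contracts the mean of $\psi^\beta$ by a factor $\lambda=C\ln\ell/\sqrt\ell$.
The process is still unscrambled after $k$ steps with probability at most $\ell^{-k}\le\lambda^k$.
Summing over the first time at which it is scrambled gives
\begin{equation*}
\E[\psi(W_n)^\beta]\le(n+1)\lambda^{n-1}.
\end{equation*}
Since $\beta\le1/2$, \eqref{eq:psi} and Lemma~\ref{lem:conv} give the bounds on $\mu$.

Since $N^{2\beta}\le\mathrm{e}^{3n}$, Markov's inequality gives
\begin{equation*}
P(\psi(W_n)>N^{-2})\le\mathrm{e}^{3n}(n+1)\lambda^{n-1}.
\end{equation*}
Use the subchannels with $P_e\le N^{-2}$.
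Every unused subchannel with $\psi\le N^{-2}$ has $I\le T\le N^{-2}$.
As $\E[I_n]=I(W)$, the rate is at least $I(W)-\mathrm{e}^{3n}(n+1)\lambda^{n-1}-N^{-2}$.
\end{IEEEproof}

The partial distances of $g_{\ell,q}$ are $1,1,2,\dotsc,\ell-1$.
By~\cite[Theorem~19]{MT}, its error exponent is $\frac1\ell\log_\ell((\ell-1)!)$, which tends to $1$.
The kernel is therefore asymptotically optimal in both senses.

Finally, we turn to the linear kernel $G_{\mathrm{RS}}(q)$ of~\cite{MT}, whose size is $q$.
It maps $u$ to the values of $f(x)=\sum_iu_ix^{q-1-i}$ on $\F_q$, with $f(0)$ multiplied by a fixed $\gamma\ne0$.
Call $W$ scale-invariant if multiplying its input by any fixed element of $\F_q^*$ does not change the law of the posterior.
Examples are the $q$-ary symmetric channel, the erasure channel, and any channel preceded by a uniform non-zero multiplier known to the receiver.

\begin{theorem}\label{thm:plain}
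For $\ell=q\ge C$, the upper bound on the scaling exponent and the coding statement of Theorem~\ref{thm:rs} hold for $G_{\mathrm{RS}}(q)$ on every scale-invariant channel.
If $q-1$ is prime, they hold on every channel.
\end{theorem}
\begin{IEEEproof}
The inverse of $G_{\mathrm{RS}}(q)$ is an MDS matrix.
A scale-invariant channel is scrambled, with a flag that is never raised.
By linearity, its subchannels are scale-invariant.
So the previous proof applies with $L=q$.

Now let $W$ be arbitrary, and let $\alpha$ be primitive.
The permutation $x\mapsto\alpha x$ of the coordinates preserves the joint law of inputs and outputs.
It multiplies each $U_i$ by $\alpha^{-i}$.
Hence $W^{(i)}$ is invariant under multiplication by $\alpha^i$.
If $q-1$ is prime, all subchannels other than $i=0$ and $i=q-1$ are therefore scale-invariant.
The previous proof applies again, since $2/q\le\lambda$.
\end{IEEEproof}

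\section{Conclusion}
Over $\F_{2^m}$, no linear kernel of fixed size keeps a bounded scaling exponent as $m$ grows, while a $2\times2$ kernel built from inversion does.
A Reed-Solomon kernel with one controlling symbol approaches the optimal scaling exponent on all channels, uniformly in the field.
The constants are large, and direct decoding of that kernel takes time exponential in $\ell\log q$.
We do not know whether the lower bound for all linear kernels extends to prime fields.
It is also open whether the primality assumption in Theorem~\ref{thm:plain} can be removed.

\appendix
We prove Lemma~\ref{lem:mid} by a hashing argument.
Its second half is a Fourier version of the leftover hash lemma~\cite{ILL}.
Write the channel inputs as $a\circ X'$, where $\circ$ is the coordinatewise product, and let $f$ be the number of raised flags.

\begin{lemma}\label{lem:hash}
Let $\mathcal{C}$ be an MDS code of length $L\le q$ and redundancy $s$, and let $v\ne0$.
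Conditionally on the flags,
\begin{equation*}
P(a\circ v\in\mathcal{C})\le4q^{f-s}.
\end{equation*}
The same holds if each $a_j$ is replaced by its inverse.
\end{lemma}
\begin{IEEEproof}
The event is impossible if $v$ has weight at most $s$, and the bound is trivial if $f\ge s$.
Otherwise choose $s$ positions in the support of $v$.
Given the other multipliers, at most one choice of these $s$ multipliers produces a codeword.
At least $s-f$ of them are independent and uniform on $\F_q^*$.
Finally, $(q/(q-1))^q\le4$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:mid}]
Let $\nu$ be the posterior of $X'$.
It is a product measure which does not depend on $a$ or on the flags.
Let $H=1-I(W)$ and $\xi=-\log_q\nu(X')$.
Then $\xi$ is a sum of $L$ independent non-negative variables $\xi_j$ of mean $H$, and
\begin{equation*}
P(\xi_j>1+s)\le q^{-s}\le\mathrm{e}^{-s}\qquad(s\ge0).
\end{equation*}
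Bernstein's inequality therefore applies with absolute constants.
Also, $P(f\ge j)\le\binom Ljq^{-j}\le1/j!$.
Let $\delta=\exp(-(\ln L)^2)/12$ and $w=C\sqrt L\ln L$.
For large $C$ and $L$, each of
\begin{equation*}
P(|\xi-LH|>w),\qquad P(f>w),\qquad q^{-w/2}
\end{equation*}
is at most $\delta$.

Let $r\ge LH+3w$.
The list $\{x\mid\nu(x)\ge q^{-LH-w}\}$ has at most $q^{LH+w}$ members, and it misses $X'$ with probability at most $\delta$.
The decoder looks for a member consistent with $S_0^{r-1}$.
A member $x\ne X'$ is consistent only if $a\circ(x-X')\in\mathcal{C}_r$.
By Lemma~\ref{lem:hash},
\begin{equation*}
P_e(W_{[r]})\le2\delta+4q^{LH+2w-r}\le6\delta.
\end{equation*}

Let $r+1\le LH-3w$.
Let $\tilde\nu$ be the restriction of $\nu$ to the points of mass at most $q^{-LH+w}$, so that $\E\|\nu-\tilde\nu\|_1\le\delta$.
Let $\tau$ be the image of $\tilde\nu$ under the map $X'\mapsto S_0^r$, and let $\bar\tau$ be the uniform measure of the same total mass.
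Write $\hat\nu$ for the Fourier transform of $\tilde\nu$.
By the Cauchy-Schwarz inequality and Parseval's identity,
\begin{equation*}
\|\tau-\bar\tau\|_1^2\le\sum_{v\in\mathcal{C}_{r+1}^\perp\setminus\{0\}}|\hat\nu(a\circ v)|^2.
\end{equation*}
The code $\mathcal{C}_{r+1}^\perp$ has redundancy $L-r-1$, and
\begin{equation*}
\sum_z|\hat\nu(z)|^2=q^L\sum_x\tilde\nu(x)^2\le q^{L-LH+w}.
\end{equation*}
When $f\le w$, Lemma~\ref{lem:hash} thus bounds the mean of $\|\tau-\bar\tau\|_1^2$ over $a$ by $4q^{r+1+2w-LH}\le4\delta^2$.
The truncation and the event $f>w$ each add at most $2\delta$ to the mean distance of the posterior of $S_0^r$ from uniform.
This mean distance is therefore at most $6\delta$, and~\eqref{eq:T} gives $T(W_{[r]})\le12\delta$.

At most $6w+2$ indices $r$ lie outside the two ranges.
\end{IEEEproof}

\end{document}
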